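\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{myalgorithm}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rmax}{\mathbb{R}_{\max}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Tropical linear-fractional programming by a single mean payoff game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaubert, Katz and Sergeev solved tropical linear-fractional programs by a Newton method which calls a mean payoff game oracle a pseudo-polynomial number of times. We show that one call is enough. The game is obtained by gluing the program to a transposed copy of itself. Its size is linear in that of the program, and any winning strategy yields an optimal solution. Together with the recent strongly polynomial algorithm for mean payoff games and with random sampling, this solves a program with integer data, of size $E$, with $m$ constraints and $n$ variables, in $O(E\min(m,n)+\min(m,n)^{\kappa})$ expected operations, where $\kappa$ is an absolute constant. We also settle the worst case behavior of the Newton method: its known iteration bound is attained up to a constant factor, and no rule for choosing among optimal strategies makes it polynomial.
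\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A tropical polyhedron is defined by finitely many inequalities between maxima of terms, each term being a constant or a variable plus a constant. Such sets express disjunctive invariants of programs~\cite{AGG08}. Extracting from an invariant the best bound on a difference $x_i-x_j$ is then an optimization problem over a tropical polyhedron.

Deciding whether the polyhedron is empty amounts to finding the winner of a mean payoff game~\cite{AGG12}. In classical linear programming, optimizing costs no more than finding a feasible point: one writes down the primal constraints, the dual constraints, and the equality of the two objectives. The known reductions in the tropical setting solve a long sequence of games instead. Our main purpose is to remove this difference.

\subsection{The problem}
Let $\Rmax=\R\cup\{-\infty\}$, $a\vee b=\max(a,b)$ and $[n]=\{1,\dots,n\}$. Matrix products are tropical, so that $(Cy)_i=\max_j(c_{ij}+y_j)$, and a scalar is added to a vector entrywise. We are given matrices $C,D\in\Rmax^{m\times(n+1)}$ and row vectors $u,v\in\Rmax^{n+1}$. The \emph{tropical linear-fractional programming problem}, in the homogeneous form of~\cite{GKS12}, asks for
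\begin{equation}\label{e:problem}
\lambda^*=\inf\{\lambda\in\R\mid \exists y\in\Rmax^{n+1}:\ Cy\le Dy,\ uy\le\lambda+vy,\ y_{n+1}\neq-\infty\}
\end{equation}
and, if $\lambda^*$ is finite, for a vector $y$ attaining it. Setting $y_{n+1}=0$, we see that this is the minimization of a difference of two tropical affine forms over a tropical polyhedron. Throughout the paper,
\[
k=\min(m,n)+1,\qquad E=m+n+\text{(number of finite entries of $C,D,u,v$)},
\]
and $M$ bounds the absolute values of these entries.

The main theorem of Gaubert, Katz and Sergeev~\cite[\S3.6]{GKS12} concerns integer data. It states that their positive Newton method solves~\eqref{e:problem} in $O(Mk)$ iterations, each of which computes an optimal strategy in a game with payments of order $k^2M$. Their bisection method solves $O(\log(Mk))$ games. For real data, they bound the number of Newton iterations by the number of strategies, and they leave open the worst case complexity of the method.

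\subsection{Contribution}
We prove that Problem~\eqref{e:problem} reduces to \emph{one} mean payoff game (Theorem~\ref{t:main}). This game has $O(m+n)$ nodes and $O(E)$ arcs. For integer data its payments are integers bounded by $k(M+1)$. The remaining work consists of shortest path computations, costing $O(Ek)$ operations. No genericity, finiteness, feasibility or boundedness assumption is made. The call cannot be dispensed with unless mean payoff games can themselves be solved in $O(Ek)$ operations, because finding the winner is the feasibility question for~\eqref{e:problem}.

The reduction rests on a duality theorem (Theorem~\ref{t:duality}). The dual program has the same form as the primal one, with transposed matrices and a small margin in the inequalities. The two programs can be joined into a single tropical linear system, from which the parameter $\lambda$ has disappeared.

Mean payoff games are now known to be solvable in strongly polynomial time, by algorithms of very high degree. We show that for Problem~\eqref{e:problem} this degree only affects the smaller dimension: for integer data, $O(Ek+k^\kappa)$ expected operations suffice, with $\kappa$ an absolute constant (Theorem~\ref{t:unbalanced}). When $\max(m,n)\ge k^\kappa$, this is the bound of a single run of the Bellman--Ford algorithm. We do not reduce the degree needed for games with as many rows as columns.

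Finally, we show that such improvements cannot come from a finer analysis of the Newton method (Theorem~\ref{t:newton}). Some of its runs take $\Omega(Mk)$ iterations, and some take $2^{\Omega(m+n)}$. There are also instances, with $\log M=O(\sqrt{m+n})$, on which \emph{every} run from the default starting point takes $2^{\Omega(\sqrt{m+n})}$ iterations.

\subsection{Related work}
Bisection for tropical linear programs is due to Butkovi\v c and Aminu~\cite{BA08}. Parsons, Sergeev and Wang~\cite{PSW23} extended the bisection and Newton methods to other objectives, again bounding the Newton iterations for real data by the number of strategies. Other approaches to~\eqref{e:problem} are proposed in~\cite{GMH14,Tru26}. The dependence of bisection on $M$ can be removed by the preprocessing of Frank and Tardos~\cite{FT87}, but the resulting bound on the number of games is a polynomial in $E$. We know of no earlier reduction using a bounded number of games of linear size.

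The complexity of the games changed in 2026. A quasi-polynomial algorithm appeared in~\cite{Ope26a}. Using the price search from the strongly polynomial linear programming algorithm of~\cite{Ope26b}, Lu, Xiao and Fang~\cite{LXF26} then solved them in strongly polynomial time; see also~\cite{Exp26}. In dimension $d$, the bound on the size of this search contains a factor $d^{60}$, lowered to $d^{36}$ in~\cite{Str26}. The bare fact that~\eqref{e:problem} is strongly polynomial follows from~\cite{LXF26}, \cite{FT87} and bisection, and we do not claim it as new.

Joining a program to its dual is a classical idea~\cite{GT56}. A tropical Farkas lemma in terms of strategies was proved in~\cite{AGK11}. A theorem of the alternative with transposed matrices and strict inequalities was proved by Grigoriev and Podolskii~\cite{GP14}, and Lemma~\ref{l:alternative} is a quantitative form of it. Duality for one-sided programs is treated in~\cite{But17}, and reduced costs for generic programs in~\cite{ABGJ15}. The sampling algorithm we use is Clarkson's~\cite{Cla95}; that games are problems of LP-type was shown by Halman~\cite{Hal07}. Our hard instances use repeated folding by a minimum and a maximum, an idea that we take from the long tropical central paths of~\cite{ABGJ18}.

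\section{Preliminaries}

We collect here the facts about games that we use. Only Theorem~\ref{t:games} is needed for the reduction and for the lower bounds. Theorem~\ref{t:lxf} enters the running time estimates.

\subsection{Tropical linear systems and mean payoff games}\label{ss:games}
A system $Ax\le Bx$ defines a bipartite digraph $\G$, with a node of player Min for each unknown $j$ and a node of player Max for each inequality $i$. There is an arc $j\to i$ of weight $-a_{ij}$ if $a_{ij}$ is finite, and an arc $i\to l$ of weight $b_{il}$ if $b_{il}$ is finite. A \emph{turn} consists of two consecutive arcs $j\to i\to l$. The owner of the current node chooses the next arc. Max maximizes, and Min minimizes, the long run mean weight per turn. Given a positional strategy $\sigma$ of Max, we write $\G^\sigma$ for the digraph in which his other arcs are deleted, and similarly $\G^\tau$ for a positional strategy $\tau$ of Min.

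Dead ends are removed by padding. If $x_j$ occurs on no left-hand side, we add the inequality $x_j\le x_j$. On each empty right-hand side we put an unknown $x_0$ subject to $1+x_0\le x_0$, which forces $x_0=-\infty$. The solutions are unchanged.

Let $W$ be the set of unknowns which are finite in at least one solution. The solutions are closed under $\vee$ and under the addition of scalars, so one of them is finite on the whole of $W$. We call such a solution \emph{full}.

\begin{theorem}[\cite{EM79,GKK88}, {\cite[Th.~3.2]{AGG12}}]\label{t:games}
The set $W$ consists of the nodes of Min at which the value of the game is nonnegative. Both players have positional strategies $\sigma,\tau$ which are optimal from every node. In particular:
\begin{enumerate}
\item[(i)] in $\G^\sigma$, all unknowns accessible from $W$ belong to $W$, and all cycles accessible from $W$ have nonnegative weight;
\item[(ii)] in $\G^\tau$, all unknowns accessible from the complement of $W$ lie outside $W$, and all cycles accessible from this complement have negative weight.
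\end{enumerate}
\end{theorem}

By the \emph{oracle} we mean a procedure returning $W$ and a strategy $\sigma$ satisfying~(i). An algorithm computing values and optimal strategies, as assumed in~\cite{GKS12}, is such a procedure.

The answer of the oracle gives a full solution. Put $x_j=-\infty$ for $j\notin W$. For $j\in W$, let $x_j$ be the least weight of a path of $\G^\sigma$ from $j$ to an unknown, the empty path included. Then $x_j$ is finite and $a_{ij}+x_j\le b_{i\sigma(i)}+x_{\sigma(i)}$ for all $i$. The Bellman--Ford algorithm finds $x$ in a number of passes bounded by the length of the longest elementary path.

\subsection{The cost of solving a game}
An operation is an arithmetic operation or a comparison. An algorithm is \emph{strongly polynomial} if it uses a number of operations polynomial in the number of input entries and if, on rational input, its intermediate numbers have polynomial bit length.

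\begin{theorem}[{\cite[Theorem~1 and Lemma~2]{LXF26}}]\label{t:lxf}
There are deterministic strongly polynomial algorithms for the following tasks.
\begin{enumerate}
\item[(i)] Compute the values of a mean payoff game with real payments, and positional strategies optimal from every node.
\item[(ii)] Given $w\in\R^s$ and a positive integer $b$ in unary, compute $\delta>0$ such that every nonzero number $\sum_i a_iw_i$, with $a\in\mathbb Z^s$ and $\sum_i|a_i|\le b$, has absolute value at least $\delta$.
\end{enumerate}
\end{theorem}

\section{Tropical linear-fractional programming}

In Subsection~\ref{ss:ratio} we remove the condition on $y_{n+1}$ from~\eqref{e:problem}, and we show how to round a nearly optimal point. In Subsection~\ref{ss:duality} we construct the dual program. The two programs are joined in Subsection~\ref{ss:selfdual}, which contains the main theorem. Subsection~\ref{ss:unbalanced} deals with instances in which one dimension is much larger than the other.

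\subsection{Ratio programs and rounding}\label{ss:ratio}
Let $\Cone=\{y\in\Rmax^{n+1}\mid Cy\le Dy\}$. The \emph{ratio program} associated with $(u,v)$ is
\[
\mu=\mu(u,v)=\inf\{uy-vy\mid y\in\Cone,\ vy\neq-\infty\}\in[-\infty,+\infty].
\]
A \emph{short sum} is a sum of at most $2k$ terms, each being plus or minus a finite entry of $C$, $D$, $u$ or $v$. The empty sum $0$ is included. A number $\delta>0$ is \emph{separating} if distinct short sums differ by at least $\delta$. For integer data, $\delta=1$ is separating. For real data, a separating number is provided by Theorem~\ref{t:lxf}(ii) with $b=4k$.

The computation in the next lemma is essentially one Newton step of~\cite[\S3.5]{GKS12}.

\begin{lemma}[Rounding]\label{l:round}
Given $y\in\Cone$ with $vy\ne-\infty$, one can compute in $O(Ek)$ operations a vector $\hat y\in\Cone$ and an index $l$, with $\hat y_l=0$ and $v_l\neq-\infty$, such that
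\[
u\hat y-v\hat y\le u\hat y-v_l\le uy-vy .
\]
The finite entries of $\hat y$ have absolute value at most $2(k-1)M$, and $u\hat y-v_l$ is either $-\infty$ or a short sum.

Consequently, if $\mu<+\infty$, then $\mu$ is attained by such a vector $\hat y$, and it is $-\infty$ or a short sum. Moreover, $\hat y$ is a minimizer whenever $uy-vy<-2kM$, or $uy-vy<\mu+\delta$ with $\delta$ separating.
\end{lemma}

\begin{proof}
Choose $l$ with $vy=v_l+y_l$, and translate $y$ so that $y_l=0$. For each row $i$ with $(Dy)_i$ finite, choose an index $\sigma(i)$ attaining this maximum. Consider the digraph with an arc $j\to i$ of weight $c_{ij}$ whenever $c_{ij}+y_j$ is finite, and with the arcs $i\to\sigma(i)$ of weight $-d_{i\sigma(i)}$. Since $y\in\Cone$, a path from column $j$ to column $j'$ has weight at most $y_{j'}-y_j$. In particular, no cycle is positive.

Let $\hat y_j$ be the greatest weight of a path from $l$ to $j$, or $-\infty$ if there is none. Then $\hat y\le y$ and $\hat y_l=0$. Also $c_{ij}+\hat y_j\le d_{i\sigma(i)}+\hat y_{\sigma(i)}$ whenever the left-hand side is finite, so $\hat y\in\Cone$. The displayed inequalities follow from $v\hat y\ge v_l$ and $u\hat y\le uy$. An elementary path between two columns passes through at most $\min(m,n)=k-1$ rows. This gives the bound on the entries, the form of $u\hat y-v_l$, and the running time.

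The numbers $u\hat y-v_l$ range over a finite set, and $\mu$ is the least of them. The last assertion holds because no short sum is less than $-2kM$ or, if $\mu$ is finite, lies strictly between $\mu$ and $\mu+\delta$.
\end{proof}

Let $e$ be the row vector such that $ey=y_{n+1}$. Two ratio programs determine the answer to~\eqref{e:problem}.

\begin{lemma}\label{l:two}
If $\mu(u,e)$ is infinite, then $\lambda^*=\mu(u,e)$. Otherwise $\lambda^*=\mu(u,v)$. If both values are finite, and $y'$ and $y$ are minimizers for $(u,e)$ and $(u,v)$ respectively, then $y\vee(y'+uy-uy')$ attains $\lambda^*$.
\end{lemma}

\begin{proof}
If $\mu(u,e)=+\infty$, no vector of $\Cone$ has a finite last entry. If $\mu(u,e)=-\infty$, a minimizer $y'$ has $y'_{n+1}$ finite and $uy'=-\infty$, so it is admissible in~\eqref{e:problem} for every $\lambda$.

Suppose that $\mu(u,e)$ is finite. Then any $y$ admissible for some $\lambda\in\R$ has $uy$ finite, hence $vy$ finite, and so $\lambda\ge\mu(u,v)$. Conversely, let $y\in\Cone$ satisfy $uy\le\lambda+vy$ with $vy$ finite. The vector $\bar y=y\vee(y'+\lambda+vy-uy')$ belongs to $\Cone$, has a finite last entry, and satisfies $u\bar y=\lambda+vy\le\lambda+v\bar y$.
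\end{proof}

\subsection{Multipliers as certificates}\label{ss:duality}
For $\varepsilon>0$, consider the system
\begin{equation}\label{e:dual}
(\varepsilon+D^Tz)\vee(\gamma+v^T)\le C^Tz\vee(\beta+u^T)
\end{equation}
in the unknowns $z\in\Rmax^m$ and $\beta,\gamma\in\Rmax$. The \emph{dual program} is
\[
\nu=\sup\{\gamma-\beta\mid (z,\beta,\gamma)\text{ satisfies~\eqref{e:dual}},\ \gamma\ne-\infty\}.
\]
Thus $-\nu$ is itself the value of a ratio program, with $n+1$ inequalities and $m+2$ unknowns.

\begin{lemma}[Weak duality]\label{l:weak}
If $y\in\Cone$ and $(z,\beta,\gamma)$ satisfies~\eqref{e:dual}, then $\gamma+vy\le\beta+uy$. Hence $\nu\le\mu$.
\end{lemma}

\begin{proof}
Put $t=z^TDy$, so that $z^TCy\le t$. Multiplying~\eqref{e:dual} by $y^T$ gives
\[
(\varepsilon+t)\vee(\gamma+vy)\le t\vee(\beta+uy).
\]
Either $t=-\infty$ or $\varepsilon+t>t$. In both cases the right-hand side must equal $\beta+uy$.
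\end{proof}

\begin{example}
The margin $\varepsilon$ is indispensable. Minimize $y_1-y_2$ subject to $y_2\le y_1$ and $y_2\le y_2$, so that $\mu=0$. With $\beta=0$, system~\eqref{e:dual} reads $\varepsilon+z_1\le0$ and $(\varepsilon+z_2)\vee\gamma\le z_1\vee z_2$. We get $\nu=-\varepsilon$ for $\varepsilon>0$, whereas $\varepsilon=0$ would allow $z_2$ and $\gamma$ to be arbitrarily large.
\end{example}

Multipliers are produced from a strategy of Min, as in~\cite{GP14}.

\begin{lemma}\label{l:alternative}
Suppose that every negative elementary cycle in the digraph of the system $Ax\le Bx$ has mean weight per turn at most $-\varepsilon$. Then there is a vector $z$ with entries in $\Rmax$ such that $\varepsilon+B^Tz\le A^Tz$, and $(A^Tz)_j$ is finite for every $j\notin W$.
\end{lemma}

\begin{proof}
Take $\tau$ as in Theorem~\ref{t:games}(ii), and keep only the part of $\G^\tau$ accessible from unknowns outside $W$. No padding inequality $x_j\le x_j$ occurs there, and we discard $x_0$ and its inequality. After $\varepsilon$ is added to the weight of each turn, no cycle is positive. For $l\notin W$, let $\pi_l\in\R$ be the greatest modified weight of a path from an unknown to $l$, the empty path included. Set
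\[
z_i=\max\{\pi_j-a_{ij}\mid j\notin W,\ \tau(j)=i\},
\]
the maximum of the empty set being $-\infty$. For $l\notin W$ and every $i$, we have
\[
\varepsilon+b_{il}+z_i\le\pi_l\le a_{\tau(l)l}+z_{\tau(l)}\le(A^Tz)_l .
\]
For $l\in W$, we have $(B^Tz)_l=-\infty$, since $l$ is not accessible.
\end{proof}

\begin{theorem}[Strong duality]\label{t:duality}
Let $\delta$ be separating and $0<\varepsilon\le\delta/k$. If $\mu$ is infinite, then $\nu=\mu$. If $\mu$ is finite, then~\eqref{e:dual} has a solution with $\beta=0$ and $\gamma=\mu-\delta+\varepsilon$, so that $\mu-\delta<\nu\le\mu$.
\end{theorem}

\begin{proof}
The case $\mu=-\infty$ follows from Lemma~\ref{l:weak}.

If $\mu=+\infty$, then $vy=-\infty$ on $\Cone$. An elementary cycle for $Cy\le Dy$ has at most $k$ turns, and its weight is a short sum. If negative, this weight is at most $-\delta$. Lemma~\ref{l:alternative} gives $z$ such that $\varepsilon+D^Tz\le C^Tz$, with $(C^Tz)_j$ finite whenever $v_j$ is. So~\eqref{e:dual} holds with $\beta=-\infty$ and some finite $\gamma$, and $\nu=+\infty$.

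Let now $\mu$ be finite, and consider the system
\[
Cy\le Dy,\qquad uy\le\mu-\delta+vy .
\]
All its solutions have $vy=-\infty$. Its elementary cycles have at most $k$ turns, and we claim that the negative ones have weight at most $-\delta$. This is clear for a cycle avoiding the last inequality. A cycle through the last inequality has weight $w+\mu-\delta$, where $w$ is a short sum. If this is negative, then $w<-\mu+\delta$. Since $-\mu$ is also a short sum, $w\le-\mu$, which proves the claim.

Apply Lemma~\ref{l:alternative}, and call $\beta$ the multiplier of the last inequality. We obtain
\[
(\varepsilon+D^Tz)\vee(\beta+\mu-\delta+\varepsilon+v^T)\le C^Tz\vee(\beta+u^T),
\]
where the right-hand side is finite wherever $v$ is. If $\beta=-\infty$, then~\eqref{e:dual} would hold with this $\beta$ and some finite $\gamma$, and Lemma~\ref{l:weak} would give $\mu=+\infty$. So $\beta$ is finite, and we may translate $(z,\beta)$ to make it zero.
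\end{proof}

\subsection{The self-dual system}\label{ss:selfdual}
Fix a separating $\delta$ and put $\varepsilon=\delta/k$. We wish to require that the primal and dual objectives be close. This condition involves four variables, so it is not a tropical linear inequality. However, the two programs can be translated independently, which allows them to share their variables. We arrive at the system
\begin{equation}\label{e:selfdual}
\begin{gathered}
Cy\le Dy,\qquad uy\le\alpha,\qquad \beta\le vy,\\
(\varepsilon+D^Tz)\vee(\alpha-\delta+\varepsilon+v^T)\le C^Tz\vee(\beta+u^T).
\end{gathered}
\end{equation}
It is tropically linear in $(y,z,\alpha,\beta)$, with $m+n+3$ unknowns and as many inequalities. In its game, a play passes from the primal part to the transposed part through $\alpha$, and returns through $\beta$.

\begin{proposition}\label{p:selfdual}
System~\eqref{e:selfdual} has a solution with $\beta\neq-\infty$ if, and only if, $\mu<+\infty$. For every such solution, the rounding $\hat y$ of $y$ is a minimizer of the ratio program.
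\end{proposition}

\begin{proof}
If $\mu=+\infty$, then $\beta\le vy=-\infty$ in every solution. If $\mu=-\infty$, take a minimizer $y$ and put $z\equiv-\infty$, $\alpha=-\infty$ and $\beta=vy$. If $\mu$ is finite, take a minimizer $y$ with $vy=0$, take $z$ from Theorem~\ref{t:duality}, and put $\alpha=\mu$ and $\beta=0$.

Now consider any solution with $\beta$ finite. Then $y\in\Cone$ and $vy$ is finite. If $\alpha=-\infty$, then $uy-vy=-\infty$. Otherwise, Lemma~\ref{l:weak} with $\gamma=\alpha-\delta+\varepsilon$ shows that $\mu$ is finite and that
\[
uy-vy\le\alpha-\beta\le\mu+\delta-\varepsilon<\mu+\delta .
\]
In both cases Lemma~\ref{l:round} applies.
\end{proof}

\begin{myalgorithm}\label{a:selfdual}
Self-dual method

\textbf{Step 1.} Write~\eqref{e:selfdual} for $(u,v)$ and for $(u,e)$, in disjoint sets of unknowns. Call the oracle on the union of the two systems, and compute a full solution.

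\textbf{Step 2.} For each system, if $\beta=-\infty$, record the value $+\infty$. Otherwise round $y$, obtaining a minimizer and the value of the ratio program.

\textbf{Step 3.} Return the answer given by Lemma~\ref{l:two}.
\end{myalgorithm}

\begin{theorem}\label{t:main}
Given a separating $\delta$, Algorithm~\ref{a:selfdual} solves Problem~\eqref{e:problem} with one call to the oracle, on a game with $O(m+n)$ nodes and $O(E)$ arcs, and $O(Ek)$ further operations.

If the finite data are integers bounded by $M$ in absolute value, one can take $\delta=1$ and make the payments integers bounded by $k(M+1)$ in absolute value. For arbitrary real data, the algorithm has a deterministic strongly polynomial implementation.
\end{theorem}

\begin{proof}
Correctness follows from Proposition~\ref{p:selfdual} and Lemma~\ref{l:two}. The number $\delta$ is also separating for $(u,e)$, whose only new finite entry is $0$. Each finite entry of the data is copied a bounded number of times, and padding adds $O(m+n)$ nodes and arcs.

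To bound the cost of the full solution, consider one copy of~\eqref{e:selfdual}. The arcs coming from $C$ and $D$ form a bipartite digraph with one side of size at most $k$, and so do those coming from $C^T$ and $D^T$. Apart from padding, every other arc meets $\alpha$, $\beta$, or one of the inequalities $uy\le\alpha$ and $\beta\le vy$. So $2k+4$ nodes cover these arcs, and elementary paths have length $O(k)$. The Bellman--Ford computation of Subsection~\ref{ss:games} therefore costs $O(Ek)$, as does the rounding.

For integer data and $\delta=1$, multiply all the coefficients of~\eqref{e:selfdual} by $k$, in the usual sense. This only rescales the solutions, and the new coefficients are integers bounded by $k(M+1)$. For real data, compute $\delta$ and implement the oracle by Theorem~\ref{t:lxf}.
\end{proof}

\begin{remark}
System~\eqref{e:selfdual} is also useful if the oracle only decides whether a given unknown belongs to $W$. Suppose that $\beta\in W$, and split the right-hand side of one of the inequalities $Cy\le Dy$, $\beta\le vy$ into two halves. One half can be deleted while keeping $\beta\in W$, and one call tells which. After at most $(m+1)\lceil\log_2(n+1)\rceil$ calls, each of these right-hand sides has at most one term. These terms supply the choices $\sigma(i)$ and $l$ in the proof of Lemma~\ref{l:round}, and hence a minimizer. This number of calls is again independent of $M$.
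\end{remark}

\subsection{Programs with few variables or few constraints}\label{ss:unbalanced}
We now confine the algorithm of Theorem~\ref{t:lxf} to instances of size polynomial in $k$. Sampling does this when the variables are few, and duality reduces the other case to that one.

Consider a system $Ax\le Bx$ with $q$ unknowns, and a vector $h\in\R^q$. For a set $R$ of rows, let $x(R)$ be the greatest vector $x\le h$ satisfying the inequalities in $R$. Its $j$th entry is the opposite of the value of the ratio program with objective $\max_l(x_l-h_l)-x_j$. These values are attained and solutions are closed under $\vee$, so $x(R)$ exists. It can be computed in strongly polynomial time by Proposition~\ref{p:selfdual} and Theorem~\ref{t:lxf}.

\begin{lemma}\label{l:basis}
Every set $R$ of rows has a subset $R'$ with $|R'|\le q$ and $x(R')=x(R)$.
\end{lemma}

\begin{proof}
Split each row $i$ into the inequalities $a_{ij}+x_j\le(Bx)_i$, and call $j$ the head of such an inequality. Choose a minimal family of these inequalities whose greatest solution below $h$ is $x=x(R)$. It suffices to show that the heads in this family are distinct.

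Suppose that two members $I_1,I_2$ have the same head $j$. Let $x^1$ be the greatest solution below $h$ when $I_2$ is omitted, and $x^2$ the one when $I_1$ is omitted. We may assume that $x^1_j\le x^2_j$. If $x^1_j=-\infty$, then $x^1$ satisfies $I_2$, so $x^1=x$. Otherwise put $w=x^2-(x^2_j-x^1_j)\le h$. The vector $x^1\vee w$ satisfies the members other than $I_1$ and $I_2$. It also satisfies these two, because its $j$th entry equals both $x^1_j$ and $w_j$. Hence $x^1\le x^1\vee w\le x\le x^1$. In both cases $I_2$ is redundant, a contradiction.
\end{proof}

\begin{lemma}\label{l:clarkson}
Suppose that the system has size $E$, and let $R$ be the set of all its rows. Then $x(R)$ and a set $R'$ as in Lemma~\ref{l:basis} can be found in $O(Eq)+q^{O(1)}$ expected operations.
\end{lemma}

\begin{proof}
Say that a row violates a set $S$ if $x(S)$ fails to satisfy it. No row of $S$ violates $S$. If $S\subseteq S'$ and no row of $S'$ violates $S$, then $x(S')=x(S)$. So the rows form a violator space in the sense of~\cite{GMRS08}, of combinatorial dimension at most $q$ by Lemma~\ref{l:basis}.

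For such a space with $N$ constraints, Clarkson's algorithm~\cite{Cla95,GMRS08} finds a basis, that is, a minimal set which no constraint violates. In expectation it uses $O(q)$ passes over all the constraints, $O(q^3\sqrt N\log N)$ further violation tests, and $O(q^2\log N)$ basis computations on $O(q^2)$ constraints.

Here a pass costs $O(E)$ and a test costs $O(q)$. A basis of $O(q^2)$ rows is found in $q^{O(1)}$ operations, by trying to delete the rows one at a time. Since $N\le E$, the last two contributions add up to $O(E)+q^{O(1)}$.
\end{proof}

One greatest solution determines the value of a ratio program.

\begin{lemma}\label{l:truncate}
Let $h_j=\min(-u_j,4kM+1)$, and let $y$ be the greatest vector of $\Cone$ below $h$. If $\mu=+\infty$, then $vy=-\infty$. If $\mu$ is finite, then $vy=-\mu\le2kM$. If $\mu=-\infty$, then $vy>2kM$. In the last two cases, the rounding of $y$ is a minimizer. These statements remain true if $k$ and $M$ are replaced by upper bounds.
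\end{lemma}

\begin{proof}
The first case is clear. In the other cases, note that $uy\le0$, and let $y^*$ be a minimizer of the form given by Lemma~\ref{l:round}, with index $l$.

If $\mu$ is finite, then $y^*-uy^*\le h$, so $vy\ge-\mu$. The reverse inequality follows from $uy\le0$. If $\mu=-\infty$, then $uy^*=-\infty$, so $y^*+(2k+2)M+1\le h$. Hence $vy\ge v_l+(2k+2)M+1>2kM$. Thus $uy-vy$ is respectively equal to $\mu$ or less than $-2kM$, and Lemma~\ref{l:round} applies.
\end{proof}

\begin{theorem}\label{t:unbalanced}
There is an absolute constant $\kappa$ such that Problem~\eqref{e:problem} with integer data can be solved by a Las Vegas algorithm in $O(Ek+k^\kappa)$ expected operations, independently of $M$. If $n\le m$, the data may be arbitrary real numbers.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:two}, it suffices to solve ratio programs. If $n\le m$, there are $k$ unknowns, and we apply Lemmas~\ref{l:clarkson}, \ref{l:truncate} and~\ref{l:round}.

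Suppose that $m<n$, and take $\delta=1$ and $\varepsilon=1/k$. The dual is a ratio program of size $O(E)$ with $k+1$ unknowns, and its rows are indexed by the columns of the primal. Apply Lemma~\ref{l:clarkson} to it, with the vector $h$ that Lemma~\ref{l:truncate} prescribes for the dual. We obtain a set $J$ of at most $k+1$ columns. By Lemma~\ref{l:truncate}, the dual restricted to the rows in $J$ still has value $\nu$.

This restricted program is the dual of the primal in which $y_j=-\infty$ for $j\notin J$. Let $\mu_J$ be the value of the latter. By Theorem~\ref{t:duality}, either $\nu$ is infinite and $\mu_J=\nu=\mu$, or $\mu_J$ and $\mu$ are integers in $[\nu,\nu+1)$. So $\mu_J=\mu$. The restricted primal has $O(k)$ rows and columns, and it is solved in $k^{O(1)}$ operations by Proposition~\ref{p:selfdual} and Theorem~\ref{t:lxf}.
\end{proof}

\section{Examples on which the Newton method is slow}

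We recall the method from~\cite[\S3.4]{GKS12}. Let $\G_\lambda$ be the game of the system $Cy\le Dy$, $uy\le\lambda+vy$. Its value at node $n+1$ is the \emph{spectral function} $\phi(\lambda)$. For a positional strategy $\sigma$ of Max, let $\phi^\sigma(\lambda)$ be the least mean weight per turn of a cycle of $\G^\sigma_\lambda$ accessible from $n+1$. Then $\phi=\max_\sigma\phi^\sigma$.

The positive Newton method starts from a point $\lambda_0$ with $\phi(\lambda_0)\ge0$, by default $\lambda_0=2Mk$. At iteration $t$ it selects a strategy $\sigma$ which is \emph{left optimal} at $\lambda_{t-1}$, meaning that $\phi^\sigma=\phi$ on some interval $[\lambda_{t-1}-\eta,\lambda_{t-1}]$ with $\eta>0$. It then moves to
\[
\lambda_t=\min\{\lambda\mid\phi^\sigma(\lambda)\ge0\}.
\]
We shall build programs whose spectral function is a very flat staircase.

\subsection{Layered programs}
Consider a circuit with layers $0,\dots,L$. Layer $0$ consists of two inputs $\xi,\omega$, and layer $L$ of one output $o=H(\xi,\omega)$. Each gate is the maximum or the minimum of one or two terms, a term being a variable of the previous layer plus an integer constant.

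We associate with the circuit a program whose unknowns are the inputs and the gates. Each gate is required to be at most the expression defining it. This is one tropical inequality for a maximum, and at most two for a minimum. We add the inequality $\omega\le o$, let $o$ be the unknown $y_{n+1}$, and take $\xi\le\lambda+o$ as the objective inequality. In affine terms, we minimize the single variable $\xi$.

\begin{lemma}\label{l:layered}
For each strategy $\sigma$ of Max, there are $\theta_\sigma\in\mathbb Z\cup\{-\infty\}$ and $g_\sigma\in\mathbb Z\cup\{+\infty\}$ such that
\[
(L+1)\phi^\sigma(\lambda)=\min(\lambda-\theta_\sigma,g_\sigma).
\]
Moreover, $(L+1)\phi(\lambda)=H(\lambda,0)$.
\end{lemma}

\begin{proof}
A turn either goes down one layer or returns from an input to $o$. So every elementary cycle passes through $o$ and has $L+1$ turns. The returning turn has weight $\lambda$ from $\xi$, and weight $0$ from $\omega$. Take for $-\theta_\sigma$ and $g_\sigma$ the least weights of paths descending in $\G_\lambda^\sigma$ from $o$ to $\xi$ and to $\omega$, respectively. The maximum over $\sigma$ is $H(\lambda,0)$, by induction on the layers.
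\end{proof}

For $r\ge0$, define
\[
G_r(a,b)=\max\{\min(a-c,b+c)\mid c=0,1,\dots,2^r-1\}.
\]
We have $G_r(a,0)=a$ for $a\le0$, and $G_r(a,0)=\lfloor a/2\rfloor$ for integers $0\le a<2^{r+1}$. The next lemma computes $G_r$ with $r+1$ layers of at most two gates.

\begin{lemma}\label{l:fold}
We have $G_0(a,b)=\min(a,b)$. For $r\ge1$ and $T=2^r-1$,
\[
G_r(a,b)=G_{r-1}\bigl(\min(a,b+T),\max(b,a-T)\bigr).
\]
\end{lemma}

\begin{proof}
Put $d=(a-b)/2$. Then $G_r(a,b)$ is $(a+b)/2$ minus the distance from $d$ to $\{0,\dots,T\}$. The substitution preserves $a+b$ and replaces $d$ by $\min(d,T-d)$. The set $\{0,\dots,T\}$ is symmetric about $T/2$, and a number at most $T/2$ has a nearest point of this set in $\{0,\dots,2^{r-1}-1\}$.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}\label{t:newton}
There are tropical linear programs with integer data and $\lambda^*=0$ on which the positive Newton method, started at its default point, behaves as follows.
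\begin{enumerate}
\item[(i)] For every $s\ge1$, there is a program with $m,n=O(s^2)$ and $M<4^s$ on which every run takes at least $2^s$ iterations, whatever optimal strategies are selected.
\item[(ii)] For all integers $M,r\ge1$, there is a program with entries bounded by $M$ and $m,n=O(r+2^r/M)$ on which some run takes at least $2^r$ iterations. This number is $\Omega(Mk)$ if $2^r\ge rM$, and it is $2^{\Omega(m+n)}$ if $M=2^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $r=2s-1$, and let $H(\xi,\omega)$ be the result of applying $s$ times the map $a\mapsto G_r(a,\omega)$ to $\xi$. Using a third gate in each layer to carry $\omega$, we obtain a circuit with $2s^2$ layers and largest constant $M=2^r-1$. The function $f(\lambda)=H(\lambda,0)$ is nondecreasing, it is negative for $\lambda<0$, and
\[
f(\lambda)=\lfloor\lambda/2^s\rfloor\qquad\text{for integers }0\le\lambda<4^s .
\]
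So $\lambda^*=0$. Also $\lambda_0=2Mk\ge4M\ge4^s$.

Suppose that $\lambda_{t-1}\ge2^sj$ for an integer $j$ with $1\le j<2^s$, and let $\sigma$ be any strategy optimal at $\lambda_{t-1}$. By Lemma~\ref{l:layered}, $g_\sigma\ge f(\lambda_{t-1})\ge j$. On the other hand, the inequality $\phi^\sigma\le\phi$ at the point $2^sj-1$ reads
\[
\min(2^sj-1-\theta_\sigma,\ g_\sigma)\le j-1 .
\]
It follows that $\lambda_t=\theta_\sigma\ge2^sj-j>2^s(j-1)$. Starting from $j=2^s-1$, we find that $\lambda_t>0$ for all $t<2^s$.

(ii) Take $H=G_r$. To keep the constants bounded by $M$, implement the substitution of Lemma~\ref{l:fold} in three stages. First subtract $T$ from $a$, using $\lceil T/M\rceil$ layers. Then form the minimum and the maximum of the two variables. Finally add $T$ to the minimum, using $\lceil T/M\rceil$ layers. The whole circuit has $L=O(r+2^r/M)$ layers, and $k\ge L\ge2^r/M$. Hence $\lambda_0\ge2^r$.

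For each integer $0\le c<2^r$, choose a strategy $\sigma=\sigma_c$ optimal at $\lambda=2c$. Then $\min(2c-\theta_\sigma,g_\sigma)=c$, so $\theta_\sigma\le c\le g_\sigma$. Comparing with $G_r(2c-1,0)=c-1$ gives $\theta_\sigma\ge c$. So $\theta_{\sigma_c}=c$ and $g_{\sigma_c}\ge0$.

Now add the redundant constraint $o\le o$. This creates a cycle of weight zero and no new choice for Max, so that
\[
(L+1)\phi^{\sigma_c}(\lambda)=\min(0,\lambda-c),\qquad \phi(\lambda)=0\ \text{ for }\lambda\ge0 .
\]
Thus $\sigma_c$ is left optimal at every $\lambda>c$, and selecting it leads to the point $c$. The method may therefore visit $2^r-1,2^r-2,\dots,0$ in turn.
\end{proof}

\begin{remark}
The program associated with the circuit of Lemma~\ref{l:fold} has $O(r)$ variables and constraints, and its spectral function has $2^{r+1}$ linear pieces. So the graph of $\phi$ cannot be listed in polynomial time, although its least zero is found with one game.
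\end{remark}

\section{Conclusion}

Tropical linear-fractional programming reduces to finding a winning strategy in one mean payoff game of linear size. Any future algorithm for this task will therefore carry over to the optimization problem, at the cost of shortest path computations and, for real data, of finding a separating number. The Newton method, by contrast, can need as many iterations as its pseudo-polynomial bound allows.

Two quantitative questions remain. The constant $\kappa$ in Theorem~\ref{t:unbalanced} is inherited from the algorithms for games and is large; a polynomial bound of low degree for $m\approx n$ is still missing. We also do not know whether the lower bound of Theorem~\ref{t:newton}(i), which holds for all choices of strategies, can be raised from $2^{\Omega(\sqrt{m+n})}$ to $2^{\Omega(m+n)}$.

\end{document}
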